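\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bin}{\{0,1\}}
\newcommand{\sgn}{\{\pm1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\LExt}{\mathsf{LExt}}
\newcommand{\PExt}{\mathsf{PExt}}
\newcommand{\BFExt}{\mathsf{BFExt}}
\newcommand{\CB}{\mathsf{CB}}
\newcommand{\Slice}{\mathsf{Slice}}
\newcommand{\Tag}{\mathsf{Tag}}
\newcommand{\BAD}{\mathrm{BAD}}
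\newcommand{\bias}{\mathrm{bias}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{A Simpler Construction of Two-Source and Affine\\ Non-Malleable Extractors for Small Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The output of a non-malleable extractor remains nearly uniform to an adversary who sees the output on a tampered input. Li and Zhong (ICALP '24) constructed two-source and affine non-malleable extractors for polylogarithmic entropy with polynomially small error, and for logarithmic entropy with constant error.

We prove all four of their theorems with one construction and one analysis. The construction works for a sum $A+B$ of two independent sources that is tampered to $f(A)+g(B)$, a model that contains both of theirs. It gives:
\begin{itemize}
\item output length $\Omega(k)$ and error $O(1/n)$, for entropy $k\ge\log^C n$;
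\item one output bit and any constant error, for entropy $O(\log n)$.
\end{itemize}
Two observations shorten the proof. After a greedy partition of the sources, a fixed linear function of the input can serve as advice, so no advice generator is needed. By linear programming duality, any extractor for non-oblivious bit-fixing sources can be run on the original and the tampered input as a black box.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

A randomness extractor turns a weak random source into nearly uniform bits. The quality of a source $X$ is measured by its \emph{min-entropy} $H_\infty(X)=-\log\max_x\Pr[X=x]$, and $X$ is a \emph{$k$-source} if $H_\infty(X)\ge k$. No single function extracts from all $k$-sources, so some structure must be assumed. Two standard choices are a pair of independent sources, and an \emph{affine source}, which is uniform on an affine subspace of $\F_2^n$. In both models, explicit extractors are known for entropy $\polylog(n)$ with error $n^{-\Omega(1)}$~\cite{CZ19,Li16}, and for entropy $O(\log n)$ with constant error~\cite{Li23}.

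Non-malleable extractors must also withstand tampering with the input. Below, $U_m$ is an independent uniform $m$-bit string, $\approx_\eps$ means statistical distance at most $\eps$, and \emph{explicit} means computable in polynomial time.

\begin{definition}[\cite{CG14}]
A function $F:(\bin^n)^2\to\bin^m$ is a $(k,\eps)$ two-source non-malleable extractor if
\[(F(X,Y),F(f(X),g(Y)))\approx_\eps(U_m,F(f(X),g(Y)))\]
whenever $X,Y$ are independent $k$-sources and at least one of $f,g:\bin^n\to\bin^n$ is free of fixed points.
\end{definition}

\begin{definition}[\cite{CL17}]
A function $F:\F_2^n\to\bin^m$ is a $(k,\eps)$ affine non-malleable extractor if $(F(X),F(f(X)))\approx_\eps(U_m,F(f(X)))$ whenever $X$ is an affine $k$-source and $f:\F_2^n\to\F_2^n$ is an affine map free of fixed points.
\end{definition}

The first constructions~\cite{CGL16,CL17} needed nearly full entropy. Li~\cite{Li23} reached rate $2/3+\gamma$ in one of the two sources, and rate $1-\gamma$ for affine sources. Li and Zhong~\cite{LZ24} then matched the small-entropy parameters of ordinary extractors, and theirs is the result we reprove. More recent work obtains much smaller error at much larger entropy: about $n/\log n$ for non-malleable extractors~\cite{LZ26,Li26}, and $n^{1-\Omega(1)}$ for ordinary ones~\cite{DG26}. For polylogarithmic and logarithmic entropy, we know of no earlier proof besides that of~\cite{LZ24}.

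\subsection{Our Results}

We work with sumset sources~\cite{CL16,CL22} and let the adversary tamper with each summand. Tampering of this additive form was studied for nearly uniform sources in~\cite{CL20}.

\begin{definition}\label{def:nm}
A function $F:\F_2^n\to\bin^m$ is a $(k,\eps)$ sumset non-malleable extractor if the following holds. Let $A,B$ be independent $k$-sources on $\F_2^n$, let $f,g:\F_2^n\to\F_2^n$ be arbitrary, and put $X=A+B$ and $X'=f(A)+g(B)$. If $X\ne X'$ always, then
\[(F(X),F(X'))\approx_\eps(U_m,F(X')).\]
\end{definition}

\begin{theorem}\label{thm:polylog}
There is a constant $C$ such that, for $\log^C n\le k\le n$, there is an explicit $(k,O(1/n))$ sumset non-malleable extractor with output length $\Omega(k)$.
\end{theorem}

\begin{theorem}\label{thm:log}
For every constant $\eps>0$ there are a constant $c$ and an explicit $(c\log n,\eps)$ sumset non-malleable extractor with output length $1$.
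\end{theorem}

The four main theorems of~\cite{LZ24} follow. In the affine case we get $\Omega(k)$ output bits, where their main theorem states $k^{\Omega(1)}$.

\begin{corollary}
There are explicit two-source and affine non-malleable extractors with each of the following sets of parameters:
\begin{enumerate}
\item any entropy $k\ge\log^C n$ for an absolute constant $C$, error $O(1/n)$, and output length $\Omega(k)$;
\item any constant error $\eps>0$, entropy $O_\eps(\log n)$, and output length $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For two sources $X,Y$, take $A=(X,0)$ and $B=(0,Y)$ in $\F_2^{2n}$, tampered to $(f(X),0)$ and $(0,g(Y))$. For an affine source $A$ with tampering $x\mapsto Mx+v$, let $B$ be independent and uniform on the linear subspace parallel to the support of $A$. Then $A+B$ is distributed as $A$, and it is tampered to $(MA+v)+MB$. In both cases the tampered sum always differs from the original one.
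\end{proof}

The following table compares the two proofs.

\begin{center}
\small
\begin{tabular}{|p{0.2\textwidth}||p{0.42\textwidth}|p{0.26\textwidth}|}
\hline
Step & Li and Zhong~\cite{LZ24} & This paper\\
\hline
Advice & Two advice generators, built from codes, averaging samplers, seeded extractors and Bourgain's affine extractor & A fixed linear map\\
\hline
Two copies of the resilient function & One argument for $\mathsf{AC}^0$ circuits and one for halfspaces, then an XOR lemma & One black-box lemma\\
\hline
Main analysis & Four constructions, analyzed separately & One construction\\
\hline
\end{tabular}
\end{center}

Like~\cite{LZ24}, we import seeded extractors, a disperser, resilient functions and a correlation breaker from the literature on ordinary extractors. We use no lemma proved in~\cite{LZ24}.

\subsection{Technical Overview}

We start from the sumset extractor of Chattopadhyay and Liao~\cite{CL22}, which follows the framework of~\cite{CZ19,BDT17}. It computes polynomially many seeds $L_ix$ with a linear sampler, and derives a bit $z_i(x)$ from each seed using a correlation breaker with advice $i$. For most fixings of $B$, all but a few of these bits are almost $t$-wise independent, and a resilient function extracts from them. As in~\cite{LZ24}, we want the bits $z_i(X)$ and $z_i(X')$ to be almost $t$-wise independent \emph{together}. For this, row $i$ must receive different advice on $X$ and on $X'$.

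\paragraph{Regular pairs.} Li and Zhong divide a source according to the fiber sizes of the tampering function $f$. We do this for both $f$ and $\id+f$, obtaining large pieces on which each map is constant or injective. If $f$ or $g$ is constant, the tampered output depends on one summand and can be fixed. Otherwise $X'$ is as good a sumset source as $X$, and the difference $X+X'$ is either a nonzero constant or has a summand of high entropy.

\paragraph{Linear advice.} A linear function of $x$ separates $X$ from $X'$ exactly when it does not vanish on $X+X'$. If the difference is a nonzero constant, its $i$-th Reed--Solomon symbol is nonzero for most $i$. If the difference has a summand of high entropy, the sampler already ensures that a prefix of $L_i(X+X')$ is rarely zero. So we append these two strings to the advice.

\paragraph{Two copies of a resilient function.} Being fooled by bounded independence is equivalent to having low-degree sandwiching polynomials~\cite{Baz09}. The upper polynomials are nonnegative and can be multiplied, as is done for halfspaces in~\cite{GOWZ10}. This handles two copies of any resilient function.

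\medskip
Our definition of a good seed, and our way of applying an ordinary correlation breaker to a sum, are adapted from~\cite{CL22}. To lengthen the output we use the method of Gabizon, Raz and Shaltiel~\cite{GRS06,Sha08}.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} states the imported tools. Section~\ref{sec:two} treats two copies of a resilient function, Section~\ref{sec:regular} reduces the problem to regular pairs, and Section~\ref{sec:main} gives the construction. Sections~\ref{sec:polylog} and~\ref{sec:log} deduce the two theorems, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base $2$. We write $\circ$ for concatenation, $\Slice(x,h)$ for the first $h$ bits of $x$, and $\Delta$ for statistical distance. For $x\in\F_2^n$, let $x(\cdot)$ be the polynomial of degree less than $n$ with coefficient vector $x$. Evaluating it at a fixed point of an extension field is $\F_2$-linear in $x$. We assume that $n$ is sufficiently large and, by padding inputs with zeros, a power of two.

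\subsection{Sources and Subsources}

For integer $k$, every $k$-source is a convex combination of uniform distributions on sets of size $2^k$. Conditioning is handled by the following count.

\begin{fact}\label{fact:split}
If a set of size at least $2^{k+\lambda}/\delta$ is divided into at most $2^\lambda$ parts, then the parts of size less than $2^k$ cover at most a $\delta$ fraction of it.
\end{fact}

\subsection{Linear Seeded Extractors and Samplers}

A function $\Ext:\F_2^n\times\bin^d\to\bin^m$ is a \emph{$(k,\eps)$ seeded extractor} if $\Ext(X,U_d)\approx_\eps U_m$ for every $k$-source $X$. It is \emph{linear} if it is linear for each fixed seed.

\begin{lemma}[Almost universal hashing, cf.~\cite{SZ99}]\label{lem:hash}
Let $e=d+\lceil\log(n/\delta^2)\rceil$. For $y=(y_1,y_2)\in\F_{2^e}^2$ define the linear map $H_y(x)=\Slice(y_2\cdot x(y_1),d)$. Every $e$-source $A$ on $\F_2^n$ satisfies $\E_y\,\Delta(H_y(A),U_d)\le\delta$.
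\end{lemma}

\begin{proof}
Distinct inputs collide with probability at most $2^{-d}+n2^{-e}\le2^{-d}(1+\delta^2)$. The leftover hash lemma bounds the average distance by $\frac12\sqrt{\delta^2+2^{d-e}}\le\delta$.
\end{proof}

\begin{theorem}\label{thm:lext}
There is an explicit linear $(k_1,1/n)$ seeded extractor $\LExt:\F_2^n\times[n^\rho]\to\F_2^\ell$, with $\rho$ a positive integer, in each of these cases:
\begin{enumerate}
\item[(a)] \cite{Li16} $\log^5n\le\ell\le\sqrt n$, $k_1=\ell^2$, and $\rho$ is an absolute constant;
\item[(b)] \cite{CGL21,CL22} $\ell=c\log n$ for a constant $c\ge2$, $k_1=O(\ell)$, and $\rho=O(\log^2c)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Zuc07}]\label{thm:disp}
Let $M$ be a power of two, $D=M^6$, and $1/M\le\sigma\le1/2$. There is an explicit $\Gamma:[D]\times[r]\to[M]$ with $r=O(\log M/\log(1/\sigma))$ such that $|\Gamma(I\times[r])|\ge\sigma M$ whenever $|I|\ge D^{1/3}$.
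\end{theorem}

Composing the two gives the somewhere random sampler of~\cite{BDT17,CL22}.

\begin{lemma}\label{lem:samp}
Given $\LExt$ as in Theorem~\ref{thm:lext}, let $D=n^{6\rho}$. There are $r=O(\rho)$ and explicit linear maps $L_{i,j}:\F_2^n\to\F_2^\ell$, for rows $i\in[D]$ and columns $j\in[r]$, with the following property. For every $\BAD\subseteq\F_2^\ell$ of density at most $1/n$, and all but at most $2^{k_1}$ inputs $x$, the set
\[Q(x)=\{i\in[D]: L_{i,j}x\in\BAD\text{ for all }j\in[r]\}\]
has size less than $D^{1/3}$.
\end{lemma}

\begin{proof}
Take $M=n^\rho$, $\sigma=3/n$ and $L_{i,j}=\LExt(\cdot,\Gamma(i,j))$. At most $2^{k_1}$ inputs are sent into $\BAD$ by more than $2M/n$ seeds, since otherwise $\LExt$ would fail on the uniform distribution over them. Every other $x$ has $|\Gamma(Q(x)\times[r])|\le2M/n<\sigma M$.
\end{proof}

The next statement is used only to lengthen the output. It is the linear version~\cite{Che09} of the lossless condenser of~\cite{GUV09}, followed by the extractor of~\cite{GUV09}.

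\begin{theorem}[\cite{GUV09,Che09}]\label{thm:guv}
For $\log n\le m\le n/2$ there is an explicit $(2m,1/n)$ seeded extractor $\Ext:\F_2^n\times\bin^d\to\bin^m$ with $d=O(\log n)$ such that, for each seed $w$, the value $\Ext(x,w)$ is determined by $\Lambda_wx$ for some linear map $\Lambda_w$ with $O(m)$ output bits.
\end{theorem}

\subsection{Resilient Functions}

A distribution on $\sgn^D$ is a \emph{$(q,t)$ non-oblivious bit-fixing (NOBF) source} if, outside some set of at most $q$ coordinates, any $t$ or fewer coordinates are jointly uniform.

\begin{theorem}\label{thm:bf}
For large $D$ there is an explicit $\BFExt:\sgn^D\to\bin^m$ whose output is $\eta$-close to uniform on every $(3D^{1/3},t)$ NOBF source, in each of these cases:
\begin{enumerate}
\item[(a)] \cite{CZ19,Li16} $t=\polylog(D)$, $m=\lfloor\theta\log D\rfloor$ and $\eta=D^{-2\theta}$, for an absolute constant $\theta>0$;
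\item[(b)] \cite{Vio14} $\eta>0$ is any constant, $t$ is a constant depending on $\eta$, and $m=1$.
\end{enumerate}
\end{theorem}

Part (a) is the extractor of~\cite{Li16} with its output truncated. Part (b) is the Majority function.

\subsection{Correlation Breakers}

\begin{theorem}[\cite{Li23,CL22}]\label{thm:cb}
For $\tau\ge2$, $\nu\ge1$ and $0<\delta<1/2$, there are $d\le\tau^{O(1)}(\nu+\log(n/\delta))$ and an explicit $\CB:\bin^n\times\bin^d\times\bin^\nu\to\sgn$ with the following property. Let $v$ range over at most $\tau$ indices, one of which is $u$. Suppose that the tuple $(S_v)_v$ is independent of the tuple $(Y_v)_v$, that $S_u$ is a $d$-source, and that $Y_u$ is uniform. Let $\alpha_v$ be fixed strings with $\alpha_v\ne\alpha_u$ for $v\ne u$. Then $\CB(S_u,Y_u,\alpha_u)$ is $\delta$-close to uniform given $(\CB(S_v,Y_v,\alpha_v))_{v\ne u}$. In particular,
\[\Bigl|\E\prod_v\CB(S_v,Y_v,\alpha_v)\Bigr|\le2\delta.\]
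\end{theorem}

This is the special case, with no affine part, of the correlation breaker that Li and Zhong import from~\cite{Li23}. Some papers define correlation breakers without tampering the source, so Appendix~\ref{app:cb} records the known derivation of the form above.

\section{Two Copies of a Resilient Function}\label{sec:two}

A \emph{test} is a pair $(I,I')$ of subsets of $[D]$, each of size at most $t$ and not both empty. There are at most $(D+1)^{2t}\le D^{4t}$ tests. A test \emph{avoids} $Q$ if $I\cup I'$ is disjoint from $Q$. We write $z^I=\prod_{i\in I}z_i$.

\begin{lemma}\label{lem:two}
Let $\BFExt:\sgn^D\to\bin^m$ have error $\eta$ on all $(q,t)$ NOBF sources, and let $Q\subseteq[D]$ have size at most $q$. Suppose random variables $Z,Z'$ on $\sgn^D$ satisfy $|\E[Z^I(Z')^{I'}]|\le\gamma$ for every test avoiding $Q$. Then $(\BFExt(Z),\BFExt(Z'))$ is within distance $(1+2^m\eta)^2(1+D^{4t}\gamma)-1$ of $U_{2m}$.
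\end{lemma}

\begin{proof}
For $w\in\bin^m$ and $z\in\sgn^{[D]\setminus Q}$, let $\phi_w(z)$ be $1$ if some setting of the coordinates in $Q$ makes $\BFExt$ output $w$, and $0$ otherwise. An NOBF source may use such a setting whenever one exists. Hence $\E\phi_w\le2^{-m}+\eta$ under every distribution with $\E z^I=0$ for all $1\le|I|\le t$.

Maximizing $\E\phi_w$ over these distributions is a linear program. Its dual gives a polynomial $p_w=\sum_{|I|\le t}c_{w,I}z^I$ in the coordinates outside $Q$, with $p_w\ge\phi_w$ pointwise and $c_{w,\emptyset}\le2^{-m}+\eta$. Since $p_w\ge0$, averaging over uniform $z$ gives $|c_{w,I}|=|\E[p_wz^I]|\le\E p_w=c_{w,\emptyset}$. Therefore
\[\Pr[\BFExt(Z)=w,\ \BFExt(Z')=w']\le\E[p_w(Z)p_{w'}(Z')]\le(2^{-m}+\eta)^2(1+D^{4t}\gamma).\]
A distribution that is pointwise at most $\kappa$ times uniform is $(\kappa-1)$-close to uniform.
\end{proof}

\section{Reduction to Regular Pairs}\label{sec:regular}

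\begin{definition}\label{def:regular}
Let $A,B$ be independent and uniform on sets $\A,\B\subseteq\F_2^n$, each of size at least $2^k$. We call $(X,X')=(A+B,f(A)+g(B))$ a \emph{regular pair of entropy $k$} if $f$ is injective on $\A$, $g$ is injective on $\B$, and one of the following holds:
\begin{enumerate}
\item[(R1)] $X+X'$ is a nonzero constant;
\item[(R2)] $\id+f$ is injective on $\A$, or $\id+g$ is injective on $\B$.
\end{enumerate}
A function $F:\F_2^n\to\bin^m$ is a \emph{$(k,\eps)$ pair extractor} if $(F(X),F(X'))\approx_\eps U_{2m}$ for every regular pair of entropy $k$.
\end{definition}

Regularity is preserved when $\A$ and $\B$ are replaced by subsets of size at least $2^k$. A pair extractor is also an ordinary extractor for $A+B$, as one sees by taking $X'$ to be a nonzero translate of $X$.

\begin{lemma}\label{lem:reduce}
A $(k,\eps)$ pair extractor $F$ with output length $m$ is a $(k^*,4\eps)$ sumset non-malleable extractor, where $k^*=\lceil2k+2m+3\log(1/\eps)\rceil+3$.
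\end{lemma}

\begin{proof}
The conclusion of Definition~\ref{def:nm} is preserved under convex combinations, so let $A,B$ be uniform on sets $\A,\B$ of size $2^{k^*}$. Put $K=\lceil2^{k+m}/\eps\rceil$, so that $2K^2\le\eps2^{k^*}$.

Any set of at least $2K^2$ points contains $K$ points on which
\begin{center}
(i) $f$ is constant,\quad or (ii) $\id+f$ is constant,\quad or (iii) both maps are injective.
\end{center}
Indeed, if neither map has a fiber of size $K$ in the set, we can choose points for (iii) greedily, as each choice rules out fewer than $2K$ points. Removing such pieces repeatedly, we partition all but an $\eps$ fraction of $\A$. Do the same for $\B$ and $g$. It remains to prove non-malleability with error $2\eps$ on each product of two pieces.

\begin{description}
\item[Case 1.] One piece has type (i), say that of $\A$. Then $F(X')$ is a function of $B$. Divide the piece of $\B$ according to its value. By Fact~\ref{fact:split}, all but an $\eps$ fraction lies in parts of size at least $2^k$. On each such part $F(X')$ is fixed and $F(X)\approx_\eps U_m$.

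\item[Case 2.] Neither piece has type (i). Then $f$ and $g$ are injective on the pieces, since a map of type (ii) is a translation. If both pieces have type (ii), then $X+X'$ is constant, and it is nonzero by hypothesis. Otherwise (R2) holds. So the pair is regular, and $(F(X),F(X'))\approx_\eps U_{2m}\approx_\eps(U_m,F(X'))$.\qedhere
\end{description}
\end{proof}

\section{Extractors for Regular Pairs}\label{sec:main}

\subsection{Good Seeds}

We first put the correlation breaker in a form where most seeds work against all shifts of the sources, all choices of the other seeds, and all admissible advice.

\begin{lemma}\label{lem:seed}
For $\tau,\nu,\delta$ as in Theorem~\ref{thm:cb} there is $\ell_0\le\tau^{O(1)}(\nu+\log(n/\delta))$ such that, for $\ell_0\le\ell\le n$, some explicit $G:\F_2^n\times\F_2^\ell\times\bin^\nu\to\sgn$ has the following property. Given at most $\tau$ jointly distributed variables $(A_v)_v$ on $\F_2^n$ and an index $u$, define
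\[\beta(s)=\max\Bigl|\E\prod_vG(A_v+b_v,s_v,\alpha_v)\Bigr|,\]
where the maximum is over all fixed strings $(b_v,s_v,\alpha_v)_v$ with $s_u=s$ and $\alpha_v\ne\alpha_u$ for $v\ne u$. If $A_u$ is an $\ell$-source, then $\E\beta(U_\ell)\le5\delta$.
\end{lemma}

\begin{proof}
Take $\CB$ and $d$ from Theorem~\ref{thm:cb}, and then $H$ and $e$ from Lemma~\ref{lem:hash}. Put $\lambda=1+\tau(2e+d+\nu)$ and $\ell_0=d+\lambda+\lceil\log(1/\delta)\rceil$. Writing $\bar s=\Slice(s,2e)$ and padding $s$ to $n$ bits, define
\[G(x,s,\alpha)=\CB(s,H_{\bar s}(x),\alpha).\]

Let $S$ be uniform on $\F_2^\ell$ and independent of $(A_v)_v$. As functions of $S$, choose strings $(b_v,S_v,\alpha_v)_v$ attaining $\beta(S)$, and let $\sigma\in\sgn$ be the sign of the corresponding expectation. Then $S_u=S$, and by linearity of $H$,
\[\E\beta(S)=\E\Bigl[\sigma\prod_v\CB(S_v,Y_v,\alpha_v)\Bigr],\qquad Y_v=H_{\bar S_v}(A_v)+H_{\bar S_v}(b_v).\]

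Fix $\sigma$ and all the strings $\bar S_v$, $H_{\bar S_v}(b_v)$ and $\alpha_v$. Together they form a function of $S$ with at most $\lambda$ bits. By Fact~\ref{fact:split}, $S$ remains a $d$-source except with probability $\delta$. The advice is now constant, the $S_v$ are functions of $S$, and the $Y_v$ are functions of $(A_v)_v$, which is still independent of $S$.

Using fresh randomness, we can make $Y_u$ uniform by changing it with probability $\zeta=\Delta(H_{\bar S}(A_u),U_d)$, where $\bar S$ has its fixed value. So whenever $S$ remains a $d$-source, Theorem~\ref{thm:cb} bounds the conditional expectation by $2\delta+2\zeta$. By Lemma~\ref{lem:hash}, the average of $\zeta$ over the fixing is at most $\delta$. The total is at most $\delta+2\delta+2\delta$.
\end{proof}

\subsection{The Construction}

\begin{algorithm}[H]
\caption{$\PExt(x)$}\label{alg:main}
\medskip
\textbf{Input:} $x\in\F_2^n$.\qquad\textbf{Output:} a string in $\bin^m$.

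\smallskip
\textbf{Subroutines and Parameters:}

Let $\LExt$ be from Theorem~\ref{thm:lext}, with parameters $k_1,\ell,\rho$. Let $L_{i,j}$ be the resulting maps of Lemma~\ref{lem:samp}, with $D=n^{6\rho}$ rows and $r=O(\rho)$ columns. Identify $[D]$ with the field $\F_D$.

Let $\BFExt:\sgn^D\to\bin^m$ have error $\eta\le2^{-m}$ on $(3D^{1/3},t)$ NOBF sources, where $t\ge2$.

Let $h=7t\log D$. Let $G$ be from Lemma~\ref{lem:seed}, with $\tau=2tr$, $\nu=2\log D+\lceil\log r\rceil+rh$ and $\delta=D^{-10t}$.

\noindent\hrulefill
\begin{enumerate}
\item For $i\in[D]$, let $\Tag_i(x)=x(i)\circ\Slice(L_{i,1}x,h)\circ\cdots\circ\Slice(L_{i,r}x,h)$.
\item For $i\in[D]$, let $z_i(x)=\prod_{j=1}^rG\bigl(x,\ L_{i,j}x,\ i\circ j\circ\Tag_i(x)\bigr)$.
\item Output $\BFExt(z_1(x),\dots,z_D(x))$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:core}
There is an absolute constant $C_0$ such that, if $(t\rho)^{C_0}\log n\le\ell\le n$, then $\PExt$ is a $(k,\ 3\cdot2^m\eta+4/n)$ pair extractor for some $k=k_1+O(t\rho\ell)$. It is explicit when $\rho$ is constant and $\BFExt$ is explicit.
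\end{theorem}

\begin{proof}
We have $\tau=O(t\rho)$ and $\nu+\log(n/\delta)=O(t\rho^2\log n)$. Thus a large enough $C_0$ ensures $\ell\ge\max\{\ell_0,h,\log(1/\delta)\}$, and the algorithm is well defined. For constant $\rho$ it has polynomially many rows, which gives explicitness.

Put $k=k_1+(2\tau+2)\ell$ and $\gamma=D^{-5t}$. Consider a regular pair of entropy $k$, in the notation of Definition~\ref{def:regular}. Exchanging the summands if necessary, we may assume that (R1) holds or $\id+g$ is injective on $\B$. For a test $T=(I,I')$ and $b\in\B$, let
\[\bias_T(b)=\Bigl|\E_A\prod_{i\in I}z_i(A+b)\prod_{i\in I'}z_i(f(A)+g(b))\Bigr|.\]
We show that for most $b$, every test avoiding some small set of rows has bias at most $2\gamma$.

\medskip\noindent\textbf{Step 1: the bias of one test.}
Fix $T$. Its product expands into at most $\tau$ factors $G(A_v+b_v,\,L_vA_v+L_vb_v,\,\alpha_v)$. Here factor $v$ has a row $i_v$ and a column $j_v$, the map $L_v$ is $L_{i_v,j_v}$, the pair $(A_v,b_v)$ is either $(A,b)$ or $(f(A),g(b))$, and $\alpha_v=i_v\circ j_v\circ\Tag_{i_v}(A_v+b_v)$.

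Let $P$ be the list of all the values $L_vA_v$ and $A_v(i_v)$. It is a function of $A$ with at most $2\tau\ell$ bits. Once $P$ and $b$ are fixed, so are the second and third arguments of every factor. For a factor $u$, let $\beta^P_u$ be the function of Lemma~\ref{lem:seed} for the conditional distribution of $(A_v)_v$ given $P$. Since $P$ determines $L_uA_u$, we can define
\[\beta_{T,u}(s)=\E_P\,\beta^P_u(L_uA_u+s).\]
This function does not depend on $b$. By Fact~\ref{fact:split} and the injectivity of $f$, the variable $A_u$ is an $\ell$-source given $P$, except with probability $\delta$. Lemma~\ref{lem:seed} therefore gives
\begin{equation}\label{eq:avg}
\E\beta_{T,u}(U_\ell)\le6\delta.
\end{equation}
Another factor can have the same advice as $u$ only if it has the same row and column, and $\Tag_{i_u}(X)=\Tag_{i_u}(X')$. For fixed $b$, the value of $P$ decides whether such a factor exists. If none does, the conditional expectation of the product has absolute value at most $\beta^P_u(L_uA_u+L_ub_u)$. As the tags are linear, averaging over $P$ gives
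\begin{equation}\label{eq:bias}
\bias_T(b)\le\beta_{T,u}(L_ub_u)+\Pr[\Tag_{i_u}(X+X')=0\mid B=b].
\end{equation}

\medskip\noindent\textbf{Step 2: the bad seeds.}
Let $\BAD$ consist of all $s\in\F_2^\ell$ such that
\begin{enumerate}
\item[(a)] $\beta_{T,u}(s)>\gamma$ for some test $T$ and some factor $u$ of $T$, or
\item[(b)] $\Pr_A[\Slice(L_{i,j}(A+f(A)),h)=\Slice(s,h)]>\gamma$ for some $i,j$.
\end{enumerate}
For (a) use \eqref{eq:avg} and Markov's inequality. For (b), each $(i,j)$ contributes at most $1/\gamma$ prefixes. So the density of $\BAD$ is at most
\[D^{4t}\,\tau\cdot\frac{6\delta}{\gamma}+\frac{Dr}{\gamma2^h}=\frac{12tr}{D^t}+\frac{r}{D^{2t-1}}\le\frac1n.\]
The set $\BAD$ does not depend on $b$. Let $Q(\cdot)$ be as in Lemma~\ref{lem:samp} for this set.

\medskip\noindent\textbf{Step 3: the bad rows.}
We define a set $Q^*_b$ of rows outside which the last term of \eqref{eq:bias} is at most $\gamma$.
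\begin{description}
\item[Case 1.] $X+X'$ is a constant $c\ne0$. Let $Q^*_b$ be the set of roots of $c(\cdot)$ in $\F_D$, of which there are fewer than $n\le D^{1/3}$. For $i\notin Q^*_b$ we have $\Tag_i(c)\ne0$.
\item[Case 2.] $\id+g$ is injective on $\B$. Let $Q^*_b=Q(b+g(b))$. For $i\notin Q^*_b$, some $s=L_{i,j}(b+g(b))$ lies outside $\BAD$. The tag vanishes only if $L_{i,j}(A+f(A))$ agrees with $s$ on the first $h$ bits, which has probability at most $\gamma$ by (b).
\end{description}
Put $Q_b=Q(b)\cup Q(g(b))\cup Q^*_b$. We have applied $Q(\cdot)$ only to injective functions of $b$. So Lemma~\ref{lem:samp} gives $|Q_b|\le3D^{1/3}$ for all but $3\cdot2^{k_1}$ values of $b$, which form at most a $3/n$ fraction of $\B$.

Fix $b$ with $|Q_b|\le3D^{1/3}$, and let $T$ avoid $Q_b$. Any row of $T$ lies outside $Q(b)\cup Q(g(b))$, so it has a factor $u$ with $L_ub_u\notin\BAD$. By (a) and \eqref{eq:bias}, $\bias_T(b)\le2\gamma$. Lemma~\ref{lem:two} now shows that, given $B=b$, the distance of $(\PExt(X),\PExt(X'))$ from uniform is at most
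\[(1+2^m\eta)^2(1+2D^{-t})-1\le3\cdot2^m\eta+1/n.\]
Adding $3/n$ for the remaining values of $b$ completes the proof.
\end{proof}

\section{Non-Malleable Extractors for Polylogarithmic Entropy}\label{sec:polylog}

To obtain a long output, we use the output of a pair extractor as a seed for its own input.

\begin{lemma}\label{lem:long}
Let $\Ext$ be from Theorem~\ref{thm:guv}, with seed length $d$ and output length $m$. Let $F_0$ be a $(k_0,\eps)$ pair extractor with output length $d$, where $\eps=2^{-2d}/n$. Then $F(x)=\Ext(x,F_0(x))$ is a $(k_0+O(m),6/n)$ pair extractor.
\end{lemma}

\begin{proof}
Let $(X,X')$ be a regular pair of entropy $k=k_0+C_1m$ for a large constant $C_1$, and let $\mathcal T\subseteq\bin^{2m}$. For seeds $w,w'$, let $\mathcal E_{w,w'}$ be the event $(\Ext(X,w),\Ext(X',w'))\in\mathcal T$.

Divide $\A$ according to $(\Lambda_wa,\Lambda_{w'}f(a))$, and $\B$ according to $(\Lambda_wb,\Lambda_{w'}g(b))$. Then $\mathcal E_{w,w'}$ is a union of products of parts. There are $2^{O(m)}$ parts and $\log(1/\eps)=O(m)$. By Fact~\ref{fact:split}, apart from products of total probability $2\eps$, every product gives a regular pair of entropy $k_0$. On such a product, $(F_0(X),F_0(X'))=(w,w')$ with probability at most $2^{-2d}+\eps$. Hence
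\[\Pr[\mathcal E_{w,w'}\text{ and }(F_0(X),F_0(X'))=(w,w')]\le2^{-2d}\,\Pr[\mathcal E_{w,w'}]+3\eps.\]
Sum over $w,w'$. As $\mathcal T$ was arbitrary, we get
\[(F(X),F(X'))\approx_{3/n}(\Ext(X,W),\Ext(X',W'))\]
for fresh independent uniform seeds $W,W'$.

Both $X$ and $X'$ are $k$-sources, so $\Ext(X',W')\approx_{1/n}U_m$. Given this output, $X$ is independent of $W$ and, except with probability $1/n$, has min-entropy at least $k-m-\log n\ge2m$. The right-hand side is therefore $3/n$-close to $U_{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polylog}]
Use part (a) of Theorems~\ref{thm:lext} and~\ref{thm:bf}. Then $\rho$ is constant and $t=\polylog(n)$, so Theorem~\ref{thm:core} applies with some $\ell=\polylog(n)$. It gives an explicit pair extractor for entropy $\polylog(n)$, with $\Omega(\log n)$ output bits and error $3D^{-\theta}+4/n=n^{-\Omega(1)}$.

Let $d=O(\log n)$ be the seed length in Theorem~\ref{thm:guv}. Run the above extractor on inputs padded to length $n^\kappa$, for a large integer constant $\kappa$, and truncate its output. This gives $d$ output bits with error $2^{-2d}/n$, for entropy $k_0=\polylog(n)$. Lemmas~\ref{lem:long} and~\ref{lem:reduce} turn it into a $(2k_0+O(m),24/n)$ sumset non-malleable extractor with output length $m$, for any $\log n\le m\le n/2$. If $k\ge\log^Cn$ with $C$ large, we can take $m=\Omega(k)$.
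\end{proof}

\section{Non-Malleable Extractors for \texorpdfstring{$O(\log n)$}{O(log n)} Entropy}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Assume $\eps<1$, and use part (b) of Theorems~\ref{thm:lext} and~\ref{thm:bf}. First choose a constant $t\ge2$ for which Majority has error $\eta=\eps/30$. Since $\rho=O(\log^2c)$, we can then choose an integer constant $c$ with $c\ge(t\rho)^{C_0}$. With $\ell=c\log n$, Theorem~\ref{thm:core} gives an explicit one-bit pair extractor for entropy $O(\log n)$ with error $6\eta+4/n\le\eps/4$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

Adding a linear tag to the advice makes a standard sumset extractor non-malleable, and this accounts for both the two-source and the affine results of~\cite{LZ24}. Our construction still uses the inner structure of that extractor, so their question about building non-malleable extractors from ordinary ones is not answered in a black-box sense. It would also be interesting to reach negligible error at polylogarithmic entropy. By Lemma~\ref{lem:reduce}, it suffices to do so for regular pairs.

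\appendix
\section{The Form of the Correlation Breaker}\label{app:cb}

This appendix contains nothing new, and a reader who accepts the correlation breaker as quoted in~\cite{LZ24} can skip it. Li~\cite{Li23} gives an explicit $(0.7p,2^{-\Omega(p)})$ two-source non-malleable extractor $N$ on $p$-bit sources, with $\Omega(p)$ output bits. We derive Theorem~\ref{thm:cb} from it by the arguments of~\cite{Li17,CGL21,CL22}.

\paragraph{Setup.} For a large constant $C$, put $\xi=\delta/\tau^C$ and
\[e=\lceil C\log(n/\xi)\rceil,\qquad w=(2\tau+3)e,\qquad p=C(w+\nu),\qquad d=C\tau p.\]
We may assume $d\le n$, since otherwise there is no $d$-source. For $e\le\mu\le p$, let $\Ext_\mu$ be a strong extractor with seed length $e$, output length $\mu$ and error $\xi$, for average conditional min-entropy $3\mu$~\cite{GUV09,DORS08}. Conditioning on $\lambda$ bits lowers this entropy by at most $\lambda$~\cite{DORS08}.

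Each step below is performed for every index $v$. The analysis keeps a transcript $\Pi$, given which the $S$ side and the $Y$ side are independent. To \emph{publish} a variable computed on one side is to add all its copies to $\Pi$, which preserves this independence. We publish $O(\tau p)$ bits in total, so $S_u$ and $Y_u$ always keep average min-entropy at least $(\tau+3)w$.

\paragraph{One tampering.} Let
\[P=\alpha\circ\Ext_{p-\nu}(S,\Slice(Y,e)),\qquad V=\Slice(Y,p),\qquad W=\Slice(N(P,V),w).\]
Publish $\Slice(Y,e)$. Up to error $O(\xi)$, the variables $P_u$ and $V_u$ are now independent $0.8p$-sources. For $v\ne u$ we always have $P_v\ne P_u$. After fixing auxiliary randomness on each side, $P_v$ and $V_v$ are functions of $P_u$ and $V_u$ respectively, so the guarantee of $N$ applies.

For fixed $x,x'$, consider the difference $\Pr[W_u=x,W_v=x']-2^{-w}\Pr[W_v=x']$ conditioned on all copies of $V$. The event that it is positive either has probability at most $2^{-0.1p}$, or leaves $V_u$ with entropy $0.7p$, so that the guarantee of $N$ still applies given this event. Either way, the positive part of the difference has mean $2^{-\Omega(p)}$. Sum over the $2^{2w}$ pairs $x,x'$ and publish $V$. Now $W$ is on the $S$ side, and $W_u$ is $O(\xi)$-close to uniform given $(\Pi,W_v)$, for each $v\ne u$.

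\paragraph{Merging.} Let $P$ and $Q$ be any variables on opposite sides, let $R=\Ext_\mu(P,Q)$, and let $J,K$ be sets of indices other than $u$. Suppose that $Q_u$ is uniform given $(\Pi,Q_J)$, and that $P_u$ has average min-entropy $(\tau+3)\mu$ given $(\Pi,P_K)$. Then, after publishing $Q$, the variable $R_u$ is $\xi$-close to uniform given $(\Pi,R_{J\cup K})$.

To see this, condition on the old transcript, $Q_J$, $P_K$ and $R_J$, in this order. The sides stay independent, $Q_u$ stays uniform, and $P_u$ keeps entropy $3\mu$. So $R_u$ is $\xi$-close to uniform given $Q_u$ as well. It is then independent of the other copies of $Q$, which together with $P_K$ determine $R_K$. If the hypotheses hold only after changing $P_u$ or $Q_u$, on its own side, with probability $\zeta$, the error grows by $O(\zeta)$.

\paragraph{Doubling.} Suppose $W_u$ is $\zeta$-close to uniform given $(\Pi,W_J)$, for every set $J$ of at most $i$ other indices. Compute the following, publishing each seed as it is used:
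\[Q=\Ext_e(Y,\Slice(W,e)),\quad R=\Ext_e(W,Q),\quad Q^+=\Ext_e(Y,R),\quad W^+=\Ext_w(S,Q^+).\]
For $|J|,|K|\le i$, apply the merging statement to these four steps with the sets $(J,\emptyset)$, $(J,K)$, $(J\cup K,\emptyset)$ and $(J\cup K,\emptyset)$. The second application is valid because publishing $\Slice(W,e)$ leaves $W_u$, up to error $\zeta$, with entropy $w-\tau e=(\tau+3)e$ given $(\Pi,W_K)$. Thus $W^+$ satisfies the same hypothesis with $2i$ in place of $i$ and error $O(\zeta+\xi)$. After $\lceil\log\tau\rceil$ rounds, $W_u$ is close to uniform given all the other copies, with error $\tau^{O(1)}\xi\le\delta$. Let $\CB$ be the first bit of the final $W$, written as a sign.

\end{document}
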